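# When Do Higher Values Raise Revenue?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers several goods to a buyer with additive values. Hart and Reny (2015) showed that her maximal revenue can fall when values rise in the sense of first-order stochastic dominance, even if they are independent. We show that this cannot happen under hazard rate dominance, for any number of independent goods and any distributions. Under a mild condition on the lower end of the supports, we also prove a converse. An improvement in one good never lowers revenue, however its value is scaled and whatever else is for sale, if and only if it is a hazard rate improvement. We discuss correlated goods and small violations of dominance, and show that monotonicity fails with a second buyer.

## 1. Introduction

A seller owns several goods and faces one buyer. The buyer knows his value for each good, and values a package at the sum of its parts. The seller knows only the distribution of these values. She posts a menu of packages or lotteries, each with a price, to maximize expected revenue.

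Suppose she learns that values are higher than she thought. With one good this cannot hurt her, because the old price sells at least as often. With several goods it can. A buyer who likes one good more may give up an expensive offer for a cheaper one that contains that good. Hart and Reny (2015) show that the seller may be unable to repair the damage, even with two independent and identically distributed goods.

Their example leaves open which improvements the seller should welcome. Existing answers either restrict the form of the optimal mechanism, directly or through the shape of the distribution, or establish monotonicity only up to a constant factor. We ask instead for a condition on the *change* in the distribution.

Our main result, Theorem 1, identifies that condition as hazard rate dominance. Call a change in one good *safe* if it never lowers revenue, however that good's quality is converted into money and whatever goods are sold alongside it. Every hazard rate improvement is safe. Apart from one boundary case, which cannot arise for continuous distributions or a common support, no other change is safe.

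Sufficiency rests on a short pooling argument, which needs no knowledge of the optimal mechanism. Necessity takes more work. For each violation of hazard rate dominance, we construct a market in which it lowers revenue.

Proposition 1 lets all goods improve at once. Together with Hart and Reny's example, it decides the question for independent goods under the four standard stochastic orders. Revenue is monotone in the likelihood ratio and hazard rate orders. It is not monotone in the reversed hazard rate or first-order dominance orders. Proposition 2 derives a monotonicity property of payments in every optimal mechanism. Proposition 3 bounds the loss when dominance fails slightly. Proposition 4 shows that with two buyers, even a likelihood ratio improvement can lower revenue.

Section 2 contains the model and the main result. Section 3 gives applications, Section 4 discusses the scope of the converse, and Section 5 adds a second buyer. Section 6 reviews related work. Proofs are in Section 7.

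## 2. Model

There are $k$ goods. The buyer's values form a random vector $X$ in $\mathbb R^k_+$. A *mechanism* is a pair of Borel functions $q:\mathbb R^k_+\to[0,1]^k$ and $s:\mathbb R^k_+\to\mathbb R_+$. A buyer who reports $x$ receives good $i$ with probability $q_i(x)$ and pays $s(x)$. We require
$$
u(x):=x\cdot q(x)-s(x)\ \ge\ \max\{0,\ x\cdot q(r)-s(r)\}\qquad\text{for all }x,r.
$$
Nonnegativity of payments is without loss of generality (Hart and Nisan 2017). Let $\operatorname{Rev}(X)\in[0,\infty]$ be the supremum of $\mathbb E\,s(X)$ over mechanisms.

For a distribution function $F$ on $\mathbb R_+$, write $\bar F=1-F$. Say that $G$ *dominates $F$ in hazard rate* if
$$
\bar F(b)\,\bar G(a)\le \bar F(a)\,\bar G(b)\qquad\text{for all real }a<b. \tag{1}
$$
In words, a value known to exceed $a$ is at least as likely to exceed $b$ under $G$ as under $F$. Taking $a<0$ shows that (1) implies first-order dominance.

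### 2.1. Pooling at the Top

Take any mechanism, a good $i$, and a cap $t$. Treat all values for good $i$ above $t$ as if they equaled $t$. By itself this is not incentive compatible, because the pooled types have a stronger taste than type $t$ for offers containing good $i$. So give them good $i$ for sure, and charge $t$ per unit of added probability. Incentives are then restored, and each pooled type pays at least what type $t$ paid.

The same repair works more generally. A *compression* is a map $\phi(x)=(\phi_1(x_1),\dots,\phi_k(x_k))$ in which each $\phi_i$ is nondecreasing and concave, with $0\le\phi_i(t)\le t$.

**Observation 1.** *For every mechanism $(q,s)$ and compression $\phi$, there is a mechanism $(\hat q,\hat s)$ with $\hat s(x)\ge s(\phi(x))$ for all $x$. Consequently, if $T$ is a random vector in $[0,\infty]^k$ independent of $X$, then*
$$
\operatorname{Rev}(X\wedge T)\le\operatorname{Rev}(X), \tag{2}
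$$
*where $\wedge$ is the coordinatewise minimum.*

The coordinates of $X$ may be correlated in (2), and so may those of $T$. The link to hazard rates is the following standard fact.

**Observation 2.** *Let $X\sim F$ and $X'\sim G$ be scalar. Then $G$ dominates $F$ in hazard rate if and only if $X$ has the law of $X'\wedge T$ for some $T$ in $[0,\infty]$ independent of $X'$.*

### 2.2. Safe Improvements

Think of $X\sim F$ and $X'\sim G$ as the old and new quality of the first good. A nondecreasing function $\psi:\mathbb R_+\to\mathbb R_+$ converts quality into money. The values of the remaining goods form a random vector $Y$, independent of quality. Say that $G$ is a *safe improvement* of $F$ if
$$
\operatorname{Rev}(\psi(X),Y)\le\operatorname{Rev}(\psi(X'),Y)\qquad\text{for every such }\psi\text{ and }Y. \tag{3}
$$
With no other goods, (3) is equivalent to first-order dominance. Safety therefore asks of many goods exactly what first-order dominance delivers for one.

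Our converse uses the following condition, in which $g$ is the lowest point of the support of $G$.

**[L]** Either $G$ has no atom at $g$, or $F$ has no mass below $g$.

This holds whenever $G$ is continuous or the two distributions have the same support.

**Theorem 1.** *If $G$ dominates $F$ in hazard rate, then $G$ is a safe improvement of $F$.*

*Conversely, assume* [L]. *If $G$ does not dominate $F$ in hazard rate, then* (3) *fails for some $\psi$ taking at most three values and some three-good vector $Y$ taking at most four values.*

To see why the converse holds, suppose the seller leaves good 1 out of a mid-priced package. One kind of buyer then moves up to an expensive package that includes good 1, but only if quality exceeds $b$. Another kind moves down to a cheap package that includes good 1, and does so once quality exceeds some $a<b$. If the second kind has relative frequency $\rho$, the net gain is roughly proportional to
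$$
\bar F(b)-\rho\bar F(a).
$$
When (1) fails, some $\rho$ makes this positive under $F$ and negative under $G$. The proof adds two further kinds of buyer, whose presence prevents the seller from recovering the gain under $G$ by any other means.

### 2.3. Many Goods at Once

Apply Observation 2 to each good, with independent caps. Then (2) yields

**Proposition 1.** *Let $X$ and $X'$ each have independent coordinates. If $X'_i$ dominates $X_i$ in hazard rate for every $i$, then $\operatorname{Rev}(X)\le\operatorname{Rev}(X')$.*

Likelihood ratio dominance implies hazard rate dominance (Shaked and Shanthikumar 2007, Theorem 1.C.1), so it suffices as well.

Reversed hazard rate dominance, which asks that $G/F$ be nondecreasing, does not suffice. In Hart and Reny's example with two independent and identically distributed goods, revenue falls when a little probability moves from the lowest value, 10, to the value 13. No value lies between these two, so $G/F$ is nondecreasing.

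### 2.4. Payments in Optimal Mechanisms

In an optimal mechanism, a higher type may pay less than a lower one. But payments do rise on average over upper tails.

**Proposition 2.** *Suppose $X_1$ is independent of the other coordinates of $X$, and $(q,s)$ attains $\operatorname{Rev}(X)<\infty$. Then $\mathbb E[s(X)\mid X_1>a]$ is nondecreasing in $a$ wherever it is defined.*

## 3. Some Applications

*Bounds from Solved Cases.* Each instance with a known optimum now bounds a family of unsolved ones. Two independent goods, uniform on $[0,1]$, yield revenue $(12+2\sqrt2)/27$ (Manelli and Vincent 2006, Pavlov 2011). If $F$ has a nonincreasing density on $[0,1]$, then $\bar F(t)/(1-t)$ is nonincreasing, so the uniform distribution dominates $F$ in hazard rate. No mechanism can therefore earn more than $(12+2\sqrt2)/27$ from two independent goods with such densities.

*Good News.* Suppose the seller sees a signal before choosing her menu. Conditional on the signal, values are independent, and each has the monotone likelihood ratio property in the signal. By Proposition 1, her revenue is nondecreasing in the signal.

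*Common Shocks.* Suppose $X_i=\min_{S\ni i}E_S$, where $S$ ranges over sets of goods and the $E_S$ are independent exponential variables (Marshall and Olkin 1967). Raising the rate of $E_S$ imposes a common independent cap on the goods in $S$. By (2), revenue is nonincreasing in every rate, although the goods are correlated.

*Near Dominance.* A small violation of hazard rate dominance can cause only a small loss.

**Proposition 3.** *Let $X$ and $X'$ each have independent, absolutely continuous coordinates, with locally integrable hazard rates $\lambda_i$ and $\lambda_i'$ on $\mathbb R_+$. If*
$$
V=\sum_i\int_0^\infty(\lambda_i'(t)-\lambda_i(t))^+\,dt
$$
*is finite, then $\operatorname{Rev}(X')\ge e^{-V}\operatorname{Rev}(X)$.*

## 4. Remarks on the Converse

Safety quantifies over all scales $\psi$. On a fixed monetary scale, other changes can also be harmless. For instance, replacing each $X_i$ by $X_i+X_i^2$ never lowers revenue, because the inverse map is a compression. Theorem 1 shows that, under [L], any sufficient condition that survives monotone changes of scale must imply hazard rate dominance.

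Lotteries are not essential. Capping a deterministic mechanism leaves it deterministic, and the menu used under $F$ in the converse is deterministic. So Theorem 1 also holds for a seller restricted to deterministic mechanisms.

The converse has two limitations. The loss we construct is small. Also, the three additional goods are correlated with one another, though independent of the first. We do not know whether every violation of (1) can be exploited using mutually independent goods.

## 5. Competing Buyers

Our pooling argument hands the pooled types the rest of a good. This is costly if someone else wants it, and the result then fails. Consider two additive buyers with independent types, one unit of each good, and Bayesian incentive compatible, interim individually rational mechanisms.

**Proposition 4.** *There is a market with two buyers and three goods with the following property. The first buyer's value for the first good is independent of all other values, and a likelihood ratio improvement in it strictly lowers maximal revenue.*

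## 6. Bibliographical Notes

The closest paper is Hart and Reny (2015). Besides their counterexamples, they show that payments are monotone in symmetric deterministic mechanisms and in mechanisms with submodular prices. Revenue rises under first-order dominance when such a mechanism is optimal for the lower distribution. Wang and Tang (2014) and Bikhchandani and Mishra (2022) obtain monotonicity in two-good models from conditions on densities that pin down the form of the optimum. Ben-Moshe, Hart and Nisan (2022) study the cost of insisting on monotone payments. Proposition 1 restricts neither the mechanism nor the shape of the distributions.

Rubinstein and Weinberg (2015) study approximate monotonicity. They show that the loss is bounded by a constant factor for independent goods and can be unbounded for correlated ones. Yao (2018) obtains constant factors with many buyers. For one additive buyer, such bounds follow because the better of separate selling and grand bundling is monotone and approximately optimal (Babaioff, Immorlica, Lucier and Weinberg 2020). Giannakopoulos and Hahn (2026) place that approximation factor between $2.19$ and $2.5$. These results cover all first-order improvements, but they cannot determine whether revenue rises or falls.

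Representing hazard rate dominance by an independent minimum is familiar from reliability theory; see Shaked and Shanthikumar (2007) for the order and its properties. Giving pooled types the whole good is in the spirit of the "no distortion at the top" principle of screening (Mussa and Rosen 1978).

## 7. Proofs

*Proof of Observation 1.* Let $d_i(r)\in[0,1]$ be the right derivative of $\phi_i$ at $r$, and set
$$
\ell_i(t;r)=\phi_i(r)+d_i(r)(t-r).
$$
By concavity, $\ell_i(t;r)\ge\phi_i(t)\ge0$ for all $t\ge0$, and $\ell_i(r;r)=\phi_i(r)$.

For a report $r$, write $q$ and $s$ for $q(\phi(r))$ and $s(\phi(r))$. Define
$$
\hat q_i(r)=1-d_i(r_i)(1-q_i),\qquad \hat s(r)=s+\sum_i(1-q_i)\,\ell_i(0;r_i).
$$
Then $\hat q_i(r)\in[0,1]$ and $\hat s(r)\ge s(\phi(r))$. A buyer of type $x$ who reports $r$ obtains
$$
\begin{aligned}
\sum_i x_i-\sum_i(1-q_i)\ell_i(x_i;r_i)-s
&\le\sum_i\bigl(x_i-\phi_i(x_i)\bigr)+\phi(x)\cdot q-s\\
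&\le\sum_i\bigl(x_i-\phi_i(x_i)\bigr)+u(\phi(x)).
\end{aligned}
$$
Both inequalities are equalities at $r=x$, and the last expression is nonnegative. So $(\hat q,\hat s)$ is a mechanism.

For fixed $t\in[0,\infty]^k$, the map $x\mapsto x\wedge t$ is a compression. Hence $\mathbb E\,s(X\wedge t)\le\operatorname{Rev}(X)$. Integrate over the law of $T$ and take the supremum over $(q,s)$ to get (2). ∎

*Proof of Observation 2.* Assume (1). Let $R=\bar F/\bar G$ where $\bar G>0$, and $R=0$ elsewhere. Then $R$ is nonincreasing, right-continuous, and equal to one on $(-\infty,0)$. It is therefore the survival function of some $T$ in $[0,\infty]$. Since $\bar F\le\bar G$, we have $\bar F=R\bar G$ everywhere, and $R\bar G$ is the survival function of $X'\wedge T$. Conversely, $\bar F=R\bar G$ with $R$ nonincreasing implies (1). ∎

The counterexamples use finitely many types. Mechanisms restricted to a finite set of types form a polytope. Every point of that polytope extends to a mechanism: let each remaining type choose his favorite among the listed offers and the option of buying nothing. We use one elementary fact about polytopes.

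**Lemma 1.** *Let $L_0$ and $L_1$ be linear functions on a nonempty polytope. For all small $\eta>0$, some maximizer of $(1-\eta)L_0+\eta L_1$ also maximizes $L_0$.*

*Proof.* The maximum is attained at one of finitely many vertices. For small $\eta$, every vertex that fails to maximize $L_0$ is strictly worse than one that does. ∎

*Proof of Theorem 1.* Suppose (1) holds, and take $T$ from Observation 2, independent of $(X',Y)$. With the convention $\psi(\infty)=\infty$, the vector $(\psi(X),Y)$ has the law of $(\psi(X')\wedge\psi(T),Y)$. Now (3) follows from (2).

For the converse, suppose that for some $a<b$,
$$
\bar F(b)\bar G(a)>\bar F(a)\bar G(b). \tag{4}
$$

**Step 1. We may assume $G(a)>0$.** Suppose $G(a)=0$. Then $a\le g$, and (4) reads $\bar F(b)>\bar F(a)\bar G(b)$, which forces $G(b)>0$.

If $G$ has no atom at $g$, then $b>g$ and (4) holds with $g$ in place of $a$. By right-continuity it also holds at a point slightly above $g$, where $G$ is positive.

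If $G$ has an atom at $g$, then $a<g$, and [L] gives $\bar F(a)=1$. Thus $\bar F(b)>\bar G(b)$. With $\psi=\mathbf 1_{(b,\infty)}$ and $Y=0$, the two revenues are $\bar F(b)$ and $\bar G(b)$, so (3) already fails.

**Step 2. The market.** By (4), we can choose $\rho\in(0,1)$ with
$$
\frac{\bar G(b)}{\bar G(a)}<\rho<\frac{\bar F(b)}{\bar F(a)}.
$$
Set
$$
\Delta=\bar F(b)-\rho\bar F(a)\in(0,1),\qquad \varepsilon=\Delta/2,\qquad K=2/G(a),
$$
and fix $W>4(K+1)/\Delta$. Let $\psi=K+z$, where $z$ equals $0$, $\varepsilon$ and $1$ on $[0,a]$, $(a,b]$ and $(b,\infty)$ respectively.

The values for goods 2, 3 and 4 are one of
$$
O=(W,W,W),\quad C=(0,0,W),\quad A=(W,0,W),\quad B=(W+1,\,W-1,\,W-1).
$$
The common types $O$ and $C$ each have probability $(1-\eta)/2$. The rare types $A$ and $B$ have probabilities $\eta\rho/(1+\rho)$ and $\eta/(1+\rho)$. We write a full type as $(z,y)$.

For any mechanism, define
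$$
D=\rho\,\mathbb E[s(z,A)-K-2W]+\mathbb E[s(z,B)-K-2W].
$$
If the common types pay $K+2W$ on average, total revenue is
$$
K+2W+\frac{\eta D}{1+\rho}. \tag{5}
$$

**Step 3. Revenue under $F$.** Offer three packages. The table shows each type's utility from each.

| Package | Price | $O$ | $C$ | $A$ | $B$ |
|---|---|---|---|---|---|
| $\{1,4\}$ | $K+W$ | $z$ | $z$ | $z$ | $z-1$ |
| $\{2,4\}$ | $2W$ | $0$ | $-W$ | $0$ | $0$ |
| $\{1,2,3,4\}$ | $K+3W$ | $z$ | $z-2W$ | $z-W$ | $z-1$ |

The following choices are optimal for the buyer:

- $O$ takes the third package, and $C$ takes the first.
- $A$ takes the second if $z=0$, and the first otherwise.
- $B$ takes the third if $z=1$, and the second otherwise.

The common types pay $K+2W$ on average, and under $F$,
$$
D\ge W\bar F(b)-\rho W\bar F(a)-(1+\rho)K\ge W\Delta-2K. \tag{6}
$$

**Step 4. The common types under $G$.** Take any mechanism and $y\in\{O,C\}$. Let $|y|$ be the sum of the coordinates of $y$, and let $d=1-q_1(0,y)$. Incentive compatibility gives $u(z,y)\ge u(0,y)+z(1-d)$. Hence for $z>0$,
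$$
s(z,y)\le K+|y|-u(0,y)+zd.
$$
Also $s(0,y)=K(1-d)+y\cdot q_{-1}(0,y)-u(0,y)$, where $q_{-1}$ is the allocation of goods 2, 3 and 4. Since $z=0$ has probability $G(a)$, while $KG(a)=2$ and $z\le1$,
$$
\mathbb E\,s(z,y)\le K+|y|-u(0,y)-d-G(a)\bigl(|y|-y\cdot q_{-1}(0,y)\bigr).
$$

So the common types yield at most $K+2W$, and the menu of Step 3 attains this. Every mechanism that attains it has two properties. First, $u(0,O)=0$. Second, type $(0,C)$ receives goods 1 and 4 for sure and pays $K+W$.

By Lemma 1, for small $\eta$ some optimal mechanism under $G$ has both properties. Fix such an $\eta$ and such a mechanism.

**Step 5. The rare types under $G$.** For any offer $(q,s)$ in this mechanism, let
$$
m=s-Kq_1-W(q_2+q_3+q_4).
$$
Type $(0,O)$ would get $-m$ from the offer, so $m\ge0$. The offer gives types $(z,A)$ and $(z,B)$ the respective utilities
$$
zq_1-Wq_3-m\qquad\text{and}\qquad zq_1+q_2-q_3-q_4-m. \tag{7}
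$$

Type $(z,A)$ gets at least $z$ by imitating $(0,C)$. For $z>0$, (7) therefore forces his own offer to have $q_1=1$, $q_3=0$ and $m=0$. He pays $K+2W-W\delta_z$, where $\delta_z=2-q_2-q_4\ge0$. Type $(0,A)$ pays at most his total value, $K+2W$. Writing $\delta=\min\{\delta_\varepsilon,\delta_1\}$, we obtain
$$
\mathbb E[s(z,A)-K-2W]\le-W\delta\,\bar G(a). \tag{8}
$$

By imitating $(z,A)$ for $z>0$, type $(1,B)$ gets $1+q_2-q_4\ge1-\delta_z$. Hence $u(1,B)\ge1-\delta$.

By (7), the offer chosen by $(z,B)$ satisfies $q_2+q_3+q_4\le2+z-u(z,B)$. He pays no more than that offer is worth to him, so
$$
s(z,B)\le K+2+W\bigl(2+z-u(z,B)\bigr).
$$
The quantity $z-u(z,B)$ is at most $0$, $\varepsilon$ and $\delta$ at $z=0$, $\varepsilon$ and $1$ respectively. Therefore
$$
\mathbb E[s(z,B)-K-2W]\le2+W\varepsilon+W\delta\,\bar G(b). \tag{9}
$$

Because $\bar G(b)<\rho\bar G(a)$, (8) and (9) give $D\le2+W\Delta/2$ under $G$. By the choice of $W$, this is smaller than the lower bound in (6). By (5), revenue is strictly higher under $F$. ∎

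*Proof of Proposition 2.* Write $X=(X_1,Y)$, let $X_1\sim F$, and put $\pi(t)=\mathbb E\,s(t,Y)$. It suffices to compare $a<b$ with $\bar F(a)>\bar F(b)>0$.

Let $\tilde X_1$ be independent of $Y$. Give it the same law as $X_1$ on $[0,a]$, and distribute its remaining mass as $X_1$ conditional on $(a,b]$. Its survival function equals $R\bar F$, where $R=1$ below $a$, $R=0$ from $b$ onward, and
$$
R(t)=\frac{\bar F(a)}{\bar F(a)-\bar F(b)}\left(1-\frac{\bar F(b)}{\bar F(t)}\right)\qquad\text{on }[a,b).
$$
Since $R$ is nonincreasing, $X_1$ dominates $\tilde X_1$ in hazard rate. Theorem 1 gives
$$
\mathbb E\,\pi(\tilde X_1)\le\operatorname{Rev}(\tilde X_1,Y)\le\operatorname{Rev}(X)=\mathbb E\,\pi(X_1).
$$
Canceling the common part yields
$$
\mathbb E[\pi(X_1)\mid a<X_1\le b]\le\mathbb E[\pi(X_1)\mid X_1>a].
$$
The right side is a weighted average of the left side and $\mathbb E[\pi(X_1)\mid X_1>b]$. The claim follows. ∎

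*Proof of Proposition 3.* Let the $T_i$ be independent of one another and of $X$, with
$$
\mathbb P(T_i>t)=\exp\Bigl(-\int_0^t(\lambda_i'-\lambda_i)^+\Bigr).
$$
Then $X_i\wedge T_i$ has hazard rate $\max\{\lambda_i,\lambda_i'\}$. Proposition 1 gives $\operatorname{Rev}(X')\ge\operatorname{Rev}(X\wedge T)$. With probability $e^{-V}$, independently of $X$, all caps are infinite. Payments are nonnegative, so $\mathbb E\,s(X\wedge T)\ge e^{-V}\,\mathbb E\,s(X)$ for every mechanism. ∎

*Proof of Proposition 4.* The second buyer wants only good 1. He values it at $0$ or $6$, with equal probability. We first show that maximal revenue equals $3$ plus the maximal *profit*
$$
\mathbb E\bigl[s-6(q_1-\tfrac12)^+\bigr] \tag{10}
$$
over one-buyer mechanisms for the first buyer, who will have finitely many types.

In any auction, the first buyer's interim allocations and payments are incentive compatible and individually rational. If his lowest payment is negative, raise all his payments equally until it is zero. Given his type, the probability that the second buyer has value 6 and receives good 1 is at most $\min\{\frac12,1-q_1\}$. So the second buyer's expected payment is at most $3-6\,\mathbb E(q_1-\frac12)^+$.

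Conversely, take any one-buyer mechanism. Give the first buyer good 1 with probability $\min\{2q_1,1\}$ if his rival reports 0, and $(2q_1-1)^+$ if his rival reports 6. In the latter case, sell the remaining probability to the rival at unit price 6. This is incentive compatible and attains the bound.

Now let $W=200$, and let the first buyer value good 1 at $4+z$. Under $F$, the values $z=0,1,2$ have probabilities $(0.5,\,0.5,\,0)$. Under $G$ they have probabilities $(0.495,\,0.495,\,0.01)$, which is a likelihood ratio improvement. His values for goods 2 and 3 are
$$
O=(W,W),\qquad A=(W+\tfrac12,\,W-1),\qquad B=(W-\tfrac12,\,0),
$$
with probabilities $1-\eta$, $\eta/3$ and $2\eta/3$.

With $m=s-4q_1-W(q_2+q_3)$, an offer gives these types the respective utilities
$$
zq_1-m,\qquad zq_1+\tfrac12q_2-q_3-m,\qquad zq_1-\tfrac12q_2-Wq_3-m. \tag{11}
$$
Let $D$ be the expected profit from $A$ plus twice the expected profit from $B$.

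*Profit under $F$.* Make three offers:

- $(\frac12,1,1)$ with $m=0$, taken by $O$;
- $(1,1,0)$ with $m=\frac12$, taken by $(1,A)$ and $(1,B)$;
- $(0,1,\frac12)$ with $m=0$, taken by $(0,A)$.

Type $(0,B)$ buys nothing. By (11), these choices are optimal for $z\in\{0,1\}$. Profit from $O$ is $2+2W$, and
$$
D\ge\tfrac12\bigl(\tfrac32W+W+2W\bigr)=450.
$$

*Profit under $G$.* Take any mechanism, and let $d=q_1(0,O)-\frac12$. The net surplus from good 1, $(4+z)q_1-6(q_1-\frac12)^+$, is at most $2+z/2$. For type $(0,O)$ it is at most $2-2|d|$. Also $u(z,O)\ge u(0,O)+z(\frac12+d)$. Since $\mathbb Ez=0.515$, profit from $O$ is at most
$$
2+2W-u(0,O)-(0.99-0.515)|d|.
$$
The first offer above, made alone, attains $2+2W$. Equality requires $d=0$, $u(0,O)=0$ and $u(2,O)=1$.

The objective (10) becomes linear if we replace $(q_1-\frac12)^+$, for each type, by a variable $e\in[0,\frac12]$ with $e\ge q_1-\frac12$. So Lemma 1 applies. For small $\eta$, some optimal mechanism earns $2+2W$ from $O$. The incentive constraints of $(0,O)$ and $(2,O)$ then imply that all its offers satisfy
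$$
m\ge0,\qquad 2q_1-m\le1. \tag{12}
$$
In particular, $zq_1-m\le z/2$ for each $z$.

By individual rationality, $(0,B)$ receives none of good 2. Let $(1,B)$ receive it with probability $\beta$. His offer satisfies $q_1-m\ge\beta/2+Wq_3$. By (12), it also satisfies $-m\ge\beta+2Wq_3-1$. Type $A$ can take this offer, so
$$
u(1,A)\ge\beta,\qquad u(0,A)\ge(\tfrac32\beta-1)^+.
$$
By (11), the offer chosen by $(z,A)$ satisfies $q_2+q_3\le\frac32+\frac z2-u(z,A)$.

Individual rationality bounds profit by $W(q_2+q_3)+7$ for $A$, and by $Wq_2+7$ for $B$. Sum the coefficients of $W$ over $z=0,1$, counting $B$ twice. The total is at most
$$
\tfrac32-(\tfrac32\beta-1)^++(2-\beta)+2\beta\le\tfrac{25}6,
$$
with the maximum at $\beta=\frac23$. At $z=2$ the corresponding total is at most 4. Hence
$$
D\le W\bigl(0.495\cdot\tfrac{25}{6}+0.04\bigr)+21=441.5<450.
$$
Profit from $O$ is the same in both cases, so maximal revenue is strictly lower under $G$. ∎
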